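\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem \ref{thm.main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}

\title[The Galvin--Prikry theorem for SDAP$^+$ structures]{A short proof of the Galvin--Prikry theorem for homogeneous structures with SDAP$^+$}
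\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 05C55, 05C05, 03C15, 03E15}

\begin{document}

\begin{abstract}
Let $\bK$ be a homogeneous structure with SDAP$^+$ in a finite relational language of arity at most two. Dobrinen proved that Borel sets are completely Ramsey in the space of subcopies of $\bK$ determined by a good diagonal coding antichain. We deduce this from one application of Milliken's theorem. The tree of the antichain, restricted to a sparse set of levels, is a forest in which every strong subforest carries exactly one ``standard'' copy of the antichain, and subcopies of standard copies are standard. The deduction uses no forcing, no new pigeonhole principle and no fusion, and it applies to all Souslin-measurable sets. We also prove a labeled version, which covers the rationals with nested convex equivalence relations.
\end{abstract}

\maketitle
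\tableofcontents

\section{Introduction}\label{sec.intro}

The model for the results discussed here is the following classical theorem.

\begin{thm}[Galvin--Prikry \cite{GP}]
For every Borel set $\cX\sse[\bN]^{\bN}$ there is an infinite $N\sse\bN$ such that $[N]^{\bN}$ is contained in $\cX$ or disjoint from $\cX$.
\end{thm}

Silver \cite{Silver} obtained the same conclusion for analytic sets, and Ellentuck \cite{Ellentuck} found the topology that explains both results. Starting from the Halpern--L\"auchli theorem \cite{HL}, Milliken \cite{Milliken} carried Ellentuck's theorem over to strong subtrees of a finitely branching tree.

Kechris, Pestov and Todorcevic \cite{KPT} asked for theorems of this kind in which one colors the copies of a \Fraisse\ structure inside itself. Big Ramsey degrees force one to consider only copies of a single similarity type. Dobrinen treated the Rado graph in \cite{DRado}, and in \cite{D} the structures with the property SDAP$^+$ of Coulson, Dobrinen and Patel \cite{CDP1,CDP2}. The main theorem of \cite{D} is the Borel case of the following statement.

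\begin{thmmain}
Let $\bK$ be an enumerated \Fraisse\ structure with {\rm SDAP$^+$} in a finite relational language of arity at most two. Let $\bD$ be a good diagonal coding antichain, representing the subcopy $\bfD$ of $\bK$. Then all Borel subsets of $\bK(\bfD)$, and more generally all Souslin-measurable subsets, are completely Ramsey.
\end{thmmain}

There are two obstacles to proving this. A strong subtree need not contain any coding nodes, and the amalgamation axiom {\bf A.3}(2) of \cite{Tod} can fail in $\bK(\bfD)$. In \cite{D} the first is overcome by a pigeonhole principle proved with forcing and the Erd\H{o}s--Rado theorem, and the second by reworking the Galvin--Prikry argument. Later work also takes them one at a time. For finitely constrained binary free amalgamation classes, Dobrinen and Zucker \cite{DZ} combine a forcing argument with an abstract Ramsey theorem under a weakened amalgamation axiom. Todorcevic and Unger \cite{TU} replace the forcing by a variant of the Halpern--L\"auchli theorem. They verify the Ramsey space axioms for the rationals, outline the pigeonhole principle for the Rado graph, and refer to \cite{DZ} for amalgamation.

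Our proof meets neither obstacle. We apply Milliken's theorem to the tree of $\bD$ itself, keeping only a sparse set of levels, so that the coding nodes lie between the levels that remain. In each gap we fix one way of performing each splitting or coding step, and we call a copy of $\bD$ \emph{standard} if it always uses these choices. Every strong subforest $S$ then determines one standard copy $\pi(S)$, and every subcopy of $\pi(S)$ equals $\pi(S')$ for some $S'\sse S$. So if $S$ is homogeneous for $\pi^{-1}(\cX)$, then $\pi(S)$ is homogeneous for $\cX$.

Several ingredients have precedents. Assigning to a strong subtree the unique set of a given shape that it envelops is the usual way to apply Milliken's theorems \cite{Devlin,Sauer}. For infinite sets, without coding nodes, it appears in \cite[Lemma 6.12 and Theorem 6.13]{Tod} and \cite[Section 3]{TU}. Passing to sparse levels, and choosing a critical node before extending the other nodes, are devices from the pigeonhole proof in \cite[Claims 1.14 and 1.15]{TU}. Working with a downward closed family of well-behaved copies is in the spirit of \cite{DZ}. The new point is that the choices can be fixed in advance so that subcopies inherit them. This transfers the whole infinite-dimensional theorem at once.

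Two comments on scope are needed. First, \cite{D} also asserts its theorem for a labeled property, LSDAP$^+$, omitting both the definition and the proof. We prove the labeled case from conditions stated in Definition \ref{defn.labeled}, and the proof covers the LSDAP$^+$ structures named in \cite{D}. These conditions are our reading of the labeled setting; we do not claim that they follow from the wording in \cite{CDP1}. Second, we use SDAP$^+$ as it is defined in \cite{D}, and do not rely on the list of examples given there. That list includes the ordered Rado graph, for which the conclusion of the theorem fails (Proposition \ref{prop.ordered}).

Section \ref{sec.background} contains the definitions and Milliken's theorem, the only Ramsey theorem that we use. Section \ref{sec.pairs} extracts two elementary extension facts from the hypotheses. Section \ref{sec.standard} constructs $\pi$. Section \ref{sec.main} concludes the proof and then takes up the two comments above.

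\section{Background}\label{sec.background}

The notions in the first three subsections come from \cite{CDP1,D}.

\subsection{Coding trees of $1$-types}

Throughout, $\bK$ is a \Fraisse\ limit with vertices $v_0,v_1,\dots$ in a finite relational language of arity at most two. Its age has disjoint amalgamation, which we use in the following equivalent form.
\begin{enumerate}
\item[(DA)] If $\mathbf B$ is in the age of $\bK$ and $b$ is a vertex of $\mathbf B$, then every embedding of $\mathbf B-b$ into $\bK$ has infinitely many extensions to $\mathbf B$.
\end{enumerate}

All types are quantifier-free. The \emph{color} of a vertex is its type over $\emptyset$. For distinct vertices $a,b$, let $\pt(b,a)$ record which binary relations hold of $(b,a)$ and of $(a,b)$. The \emph{coding node} of $v_n$ is the sequence
\[
c_n=\langle r,\ \pt(v_n,v_0),\dots,\pt(v_n,v_{n-1})\rangle
\]
of length $|c_n|=n+1$. Its \emph{root} $r$ is the color of $v_n$ in the coding tree $\mathbb S(\bK)$, and that color with the unary relations deleted in the coding tree $\mathbb U(\bK)$. Our arguments apply to both trees.

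A \emph{node} is a nonempty initial segment of a coding node. We identify $v_n$ with $c_n$, and say that $t$ is \emph{above} $s$ when $t\supseteq s$. If $a$ is a vertex and $|t|>|a|$, the entry $t(|a|)$ is the \emph{passing type} of $t$ at $a$. It equals $\pt(b,a)$ for every vertex $b$ above $t$. The longest common initial segment of $s$ and $t$ is $s\wedge t$. A fixed linear order on the possible entries gives the lexicographic order $\prec$.

\subsection{Diagonal antichains and similarity}

Let $M$ be an antichain of coding nodes. Write $\widehat M$ for the set of nodes below members of $M$, and $M\re\ell$ for the set of nodes in $\widehat M$ of length $\ell$. The \emph{splitting nodes} of $M$ are the nonempty meets of two distinct members. The \emph{critical nodes} are the splitting nodes and the members of $M$. The antichain is \emph{diagonal} if its critical nodes have distinct lengths and each splitting node has two immediate successors in $\widehat M$. In that case, list the critical nodes by length as $d^M_0,d^M_1,\dots$ and put $M(k)=M\re|d^M_k|$.

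Diagonal antichains $M,N$ are \emph{similar}, written $M\sim N$, if some bijection $\bigcup_kM(k)\to\bigcup_kN(k)$ preserves $\sse$, $\wedge$, $\prec$, relative lengths, membership in the antichain, colors of members, and passing types at members. Such a map restricts to a similarity on every subset of $M$.

It is convenient to express this level by level. \emph{Step $k$} of $M$ consists of:
\begin{enumerate}
\item the position of $d^M_k$ in $(M(k),\prec)$;
\item whether $d^M_k$ is a splitting node or a member of $M$;
\item in the second case, the color of $d^M_k$ and, for each other node of $M(k)$, the passing type at $d^M_k$ of its extensions in $\widehat M$.
\end{enumerate}
We speak of \emph{splitting steps} and \emph{coding steps}. A similarity must be the $\prec$-increasing bijection $M(k)\to N(k)$ on each level. Hence \emph{$M\sim N$ if and only if $M$ and $N$ have the same roots and the same steps.}

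\subsection{Good antichains and SDAP$^+$}

Fix a good diagonal coding antichain $\bD=\{a_0,a_1,\dots\}$, listed by length, and let $\bfD$ be the substructure of $\bK$ on these vertices. The \emph{type of a node over $a_0,\dots,a_n$} consists of its root and its passing types at these vertices. We use the following parts of the definition \cite[Subsection 2.4, Definitions 3.1 and 4.1]{D}.
\begin{enumerate}
\item[(G1)] $\bD$ is diagonal, and $v_n\mapsto a_n$ is an isomorphism from $\bK$ onto $\bfD$.
\item[(G2)] If $s\in\bD\re(|a_n|+1)$ and $n'>n$, then each extension of the type of $s$ to $a_0,\dots,a_{n'}$ is the type of a node of $\widehat\bD$ above $s$. In particular, infinitely many members of $\bD$ lie above $s$.
\item[(G3)] There is $n_*$ such that, for $n\ge n_*$, distinct nodes of $\bD\re(|a_n|+1)$ have distinct types over $a_0,\dots,a_n$.
\end{enumerate}
We call the lengths $|a_n|+1$ with $n\ge n_*$ \emph{cuts}. A \emph{node at a cut} $m$ is a member of $\bD\re m$.

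The property SDAP$^+$ has three parts \cite[Subsection 2.4]{D}. The first is SDAP, of which we need only (DA). The second provides a diagonal coding tree $\bT$, inside which one works, so that $\bD$ lies in $\bT$. Each splitting node of $\bT$ has two immediate successors. The third is the Extension Property. It says that a copy of the levels of a subtree $A$ below a splitting level can be continued, through any splitting node on the appropriate branch, to a copy of all of $A$. We need only the following instance.
\begin{enumerate}
\item[(E)] Let $A,A'\sse\bD$ be finite, with the same roots and the same steps $0,\dots,k$, all of them splitting steps. Then there is an antichain $A''\sim A$ in $\bT$ with $A''(j)=A'(j)$ for $j<k$ and $d_k^{A''}=d_k^{A'}$.
\end{enumerate}
In the notation of \cite{D}, this is (EP) with $B=r_k(A')$ and $s^*=d^{A'}_k$.

The space $\bK(\bfD)$ is identified with
\[
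\cD=\{M\sse\bD: M\sim\bD\},
\]
topologized as a subspace of $[\bN]^{\bN}$. For finite $A\sse\bD$ and $M\in\cD$, let $[A,M]$ be the set of $N\in\cD$ such that $N\sse M$ and $A$ consists of the $|A|$ shortest members of $N$. A set is \emph{homogeneous} for $\cX$ if it is contained in $\cX$ or disjoint from $\cX$. We call $\cX\sse\cD$ \emph{completely Ramsey} if every nonempty $[A,M]$ has a member $N$ such that $[A,N]$ is homogeneous for $\cX$. The case $A=\emptyset$ says that $\cX$ is \emph{Ramsey}.

The \emph{Souslin-measurable} sets form the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. They include the analytic sets and are preserved by continuous preimages.

\subsection{Milliken's theorem}

Let $U$ be a forest with finite nonempty levels $U_0,U_1,\dots$ and no terminal nodes. A \emph{successor} of $x\in U_i$ is a node of $U_{i+1}$ above $x$. A \emph{strong subforest} with level set $I(S)=\{i_0<i_1<\cdots\}$, where $i_0>0$, is a union $S=\bigcup_kS(k)$ of sets $S(k)\sse U_{i_k}$ such that:
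\begin{enumerate}
\item $S(0)$ consists of one node above each node of $U_0$;
\item $S(k+1)$ consists of one node above each successor of each node of $S(k)$.
\end{enumerate}
Let $\cS(U)$ be the space of strong subforests. A basic open set prescribes finitely many of the sets $S(k)$.

\begin{thm}[Milliken \cite{Milliken}; see {\cite[Chapter 6]{Tod}}]\label{thm.Milliken}
If $\cY\sse\cS(U)$ is Souslin-measurable, then there is $S\in\cS(U)$ such that $\{S'\in\cS(U):S'\sse S\}$ is homogeneous for $\cY$.
\end{thm}

The usual statement is that such sets are completely Ramsey in the space of strong subtrees of a rooted, finitely branching tree without terminal nodes. No bound on the branching is required. To obtain the form above, adjoin a root to $U$ and consider the strong subtrees that contain this root and lie in a fixed one omitting $U_0$.

\begin{fact}\label{fact.envelope}
Let $S\in\cS(U)$ and $J=\{j_0<j_1<\cdots\}\sse I(S)$. Let $W$ be a set of nodes of $S$ on the levels in $J$, closed under taking predecessors on these levels. Suppose that each node of $U_0$ is below at most one node of $W\cap U_{j_0}$, and each node of $U_{j_k+1}$ is below at most one node of $W\cap U_{j_{k+1}}$. Then $W\sse S'\sse S$ for some $S'\in\cS(U)$ with $I(S')=J$.
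\end{fact}

\begin{proof}
Build $S'$ level by level. Whenever a node must be chosen, take the node of $W$ if there is one, and otherwise any suitable node of $S$.
\end{proof}

\section{Extending nodes in a good diagonal coding antichain}\label{sec.pairs}

We show that splitting steps and coding steps can be performed above any cut (Lemma \ref{lem.split} and Corollary \ref{cor.code}). For the rationals and the Rado graph both statements are evident from (G3), and a reader interested in those cases can go to Section \ref{sec.standard}.

\begin{lem}\label{lem.copy}
Let $m=|a_n|+1$ be a cut, let $F=\{a_0,\dots,a_n\}$, and let $b_0,\dots,b_r$ be distinct vertices of $\bK$ outside $F$. Then some tuple $(e_0,\dots,e_r)$ in $\bD$ has the same type over $F$ as $(b_0,\dots,b_r)$. The $e_j$ can be chosen in turn, each as long as we wish. We may instead prescribe $e_0$ to be any member of $\bD$ with the type of $b_0$ over $F$. If $b_j$ is above $x\in\bD\re m$, then so is $e_j$.
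\end{lem}

\begin{proof}
Apply (DA) repeatedly in $\bfD\cong\bK$. The last assertion is (G3).
\end{proof}

Note that two vertices of the same color above the same node of length $m$ have the same type over $F$.

\begin{lem}\label{lem.split}
Every node $x$ at a cut has two extensions at some later cut.
\end{lem}

\begin{proof}
Take distinct $b_1,b_2\in\bD$ above $x$. They are incomparable, so they have different passing types at some vertex $b_0$. Lemma \ref{lem.copy} gives $e_0$ and longer $e_1,e_2$. These two lie above $x$ and have distinct restrictions to the cut $|e_0|+1$.
\end{proof}

For distinct nodes $x,y$ of equal length, consider the finite set
\[
P(x,y)=\{\tp(a,b): a,b\text{ are vertices of }\bK,\ a\supseteq x,\ b\supseteq y\}.
\]
A \emph{cut pair} is a pair $x\prec y$ of nodes at the same cut.

\begin{lem}\label{lem.pairs}
Let $(x,y)$ be a cut pair.
\begin{enumerate}
\item $P(x,y)$ depends only on the roots of $x$ and $y$.
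\item If $a\prec b$ in $\bD$ have the roots of $x$ and $y$ respectively, then $\tp(a,b)\in P(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(x',y')$ be a cut pair with the same roots, and let $p\in P(x',y')$. Choose a cut $m$ at which $x'$ has at least three extensions. By Lemma \ref{lem.copy}, $p$ is realized by members $a\supseteq x'$ and $b\supseteq y'$ of $\bD$ longer than $m$. Form $A$ by adding to $\{a,b\}$ two members of $\bD$ above $x'$, so that all four have distinct restrictions to $m$. The first critical nodes of $A$ are $x'\wedge y'$, if this is nonempty, and then two splitting nodes above $x'$. Let $d^A_k$ be the second of these two.

By Lemma \ref{lem.split} there is $A'\sse\bD$ with the same steps $0,\dots,k$, having three members above $x$ and one above $y$. Take $A''$ from (E). The level $A''(k-1)=A'(k-1)$ consists of a node above $x$ and a node above $y$. So the images of $a$ and $b$ in $A''$ show that $p\in P(x,y)$. The reverse inclusion is symmetric.

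(2) Put $P=P(x,y)$. If the roots differ, use (DA) to realize $\tp(a,b)$ by members of $\bD$ longer than some cut. Their restrictions form a cut pair, and (1) applies.

Suppose the roots agree. By (1) and Lemma \ref{lem.split}, we may assume that $s=x\wedge y$ has length $n+1$ with $n\ge n_*$. Let $s_0\sse x$ and $s_1\sse y$ be its immediate successors. Then $P\sse P(s_0,s_1)$, and (E) with $A=\{a,b\}$ and $k=0$ gives $\tp(a,b)\in P(s_0,s_1)$. It remains to see that $|P(s_0,s_1)|\le|P|$. By (G3), the isomorphism in (G1) sends the vertices above $s_0$ and $s_1$ to vertices above two distinct nodes $x'$ and $y'$ at the cut $|a_n|+1$. Thus $P(s_0,s_1)\sse P(x',y')$. One of $(x',y')$ and $(y',x')$ is a cut pair, so $|P(x',y')|=|P|$ by (1).
\end{proof}

\begin{cor}\label{cor.code}
Let $a,b\in\bD$ be distinct. Let $x,y$ be distinct nodes at one cut, with the same roots and the same $\prec$-order as $a,b$. Then some $c\in\bD$ above $x$ has the color of $a$. For every such $c$ and every cut $m>|c|$, some node of $\bD\re m$ above $y$ has passing type $\pt(b,a)$ at $c$.
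\end{cor}

\begin{proof}
By Lemma \ref{lem.pairs}, $\tp(a,b)$ is realized by vertices $b_0\supseteq x$ and $b_1\supseteq y$. Apply Lemma \ref{lem.copy}, first to find some $c$, and then with $e_0=c$ and $|e_1|\ge m$.
\end{proof}

\section{Standard antichains and strong subforests}\label{sec.standard}

Fix $n\ge0$ and put $\cD_n=[\{a_0,\dots,a_{n-1}\},\bD]$. Let $m_0=|a_{n-1}|+1$, or $m_0=1$ if $n=0$. Every $N\in\cD_n$ satisfies
\begin{equation}\label{eq.base}
N\re m_0=\bD\re m_0,
\end{equation}
because the left side is contained in the right side and, by similarity, has the same size.

For a node $x$ and a color $\gamma$, let $c(x,\gamma)$ be the shortest member of $\bD$ of color $\gamma$ above $x$, if there is one. By Lemma \ref{lem.split} we can choose cuts $m_1<m_2<\cdots$, greater than $m_0$, such that for $i\ge1$ and $x\in\bD\re m_i$:
\begin{itemize}
\item $x$ has at least two extensions in $\bD\re m_{i+1}$;
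\item each $c(x,\gamma)$ that exists is shorter than $m_{i+1}$.
\end{itemize}
Let $U$ be the forest with levels $U_i=\bD\re m_i$. It has no terminal nodes, by (G2) and (DA). From now on ``successor'' refers to $U$, and ``leftmost'' and ``rightmost'' refer to $\prec$. A node $t$ lies in \emph{block $i$} if $m_i\le|t|<m_{i+1}$. For $N\in\cD_n$, let $I(N)$ be the set of $i$ such that block $i$ contains a critical node of $N$.

\begin{defn}[Standard antichains]\label{defn.standard}
An antichain $N\in\cD_n$ is \emph{standard} if $0\notin I(N)$, each block $i\in I(N)$ contains just one critical node $d$ of $N$, and the following holds with $x=d\re m_i$.
\begin{enumerate}
\item[(a)] If $d$ is a splitting node, then $N\re m_{i+1}$ consists of the leftmost successors of the nodes in $N\re m_i$, together with the rightmost successor of $x$.
\item[(b)] If $d$ is a member of $N$ of color $\gamma$, then $d=c(x,\gamma)$, and each $z\in N\re m_{i+1}$ is leftmost among the successors of $z\re m_i$ that have the same passing type at $d$ as $z$.
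\end{enumerate}
A strong subforest $S$ \emph{carries} $N$ if $I(S)=I(N)$ and $N\re m_i\sse S$ for all $i\in I(N)$.
\end{defn}

\begin{lem}\label{lem.pi}
Every $S\in\cS(U)$ carries exactly one standard antichain $\pi(S)$. The map $\pi:\cS(U)\to\cD_n$ is continuous.
\end{lem}

\begin{proof}
Let $I(S)=\{i_0<i_1<\cdots\}$, and let $k_0$ be the number of critical nodes of $\bD$ shorter than $m_0$. A standard $N$ carried by $S$ must perform step $k_0+k$ of $\bD$ in block $i_k$. This determines the sets $X_k=N\re m_{i_k}$ recursively. By \eqref{eq.base}, $X_0=S(0)$. Given $X_k$, the step specifies which $x\in X_k$ lies below the critical node. Rule (a) or (b) then determines the critical node and the set $Y_k=N\re m_{i_k+1}$. Finally, $X_{k+1}$ consists of the unique node of $S(k+1)$ above each node of $Y_k$. This proves uniqueness.

For existence, we check that the recursion can always continue. Inductively, there is a $\prec$-increasing bijection $f:\bD(k_0+k)\to X_k$, and it preserves roots. A splitting step can be performed because $x$ has two successors. Consider a coding step, with coding node $a$ of color $\gamma$, so that $x=f(a)$. For each other $t\in\bD(k_0+k)$ choose $b\in\bD$ above $t$; there is at least one such $t$. Corollary \ref{cor.code}, applied to $a,b,x,f(t)$, shows that $c(x,\gamma)$ exists and that $f(t)$ has a successor with the required passing type at it. So rule (b) can be followed.

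Let $N$ consist of $a_0,\dots,a_{n-1}$ and the coding nodes chosen in the recursion. Every node of $X_k$ lies below a member of $N$, since the corresponding node of $\bD(k_0+k)$ lies below a member of $\bD$. Hence $\widehat N$ is exactly the tree we have built. It has the roots and steps of $\bD$, so $N\in\cD_n$. By construction $N$ is standard and is carried by $S$. Each finite initial segment of $N$ depends on finitely many levels of $S$, so $\pi$ is continuous.
\end{proof}

\begin{lem}\label{lem.onto}
If $N\in\cD_n$ and $N\sse\pi(S)$, then $N=\pi(S')$ for some strong subforest $S'\sse S$.
\end{lem}

\begin{proof}
Every critical node of $N$ is a critical node of $\pi(S)$ of the same kind. Rules (a) and (b) remain true when branches are discarded and the critical node is kept. So $N$ is standard, and $I(N)\sse I(S)$.

The set $W=\bigcup_{i\in I(N)}N\re m_i$ is contained in $S$. Since $N$ does not split in blocks outside $I(N)$, Fact \ref{fact.envelope} applies with $J=I(N)$. It gives $S'\sse S$ carrying $N$. By uniqueness, $N=\pi(S')$.
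\end{proof}

\section{Main Theorems}\label{sec.main}

\subsection{Borel sets are completely Ramsey}

\begin{thm}\label{thm.main}
Let $\bK$ be an enumerated \Fraisse\ structure with {\rm SDAP$^+$} in a finite relational language of arity at most two. Let $\bD$ be a good diagonal coding antichain, representing the subcopy $\bfD$ of $\bK$. Then all Borel subsets of $\bK(\bfD)$, and more generally all Souslin-measurable subsets, are completely Ramsey.
\end{thm}

\begin{proof}
Let $\cX\sse\cD$ be Souslin-measurable, let $[A,M]\ne\emptyset$, and put $n=|A|$. Replacing $M$ by a member of $[A,M]$, we may assume that $A$ is an initial segment of $M$. The similarity from $\bD$ to $M$ induces a homeomorphism from $\cD_n$ onto $[A,M]$ that preserves inclusion in both directions. So we may assume that $M=\bD$ and $[A,M]=\cD_n$.

Apply Theorem \ref{thm.Milliken} to $\pi^{-1}(\cX)$ to obtain $S$, and put $N=\pi(S)$. By Lemma \ref{lem.onto},
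\[
[A,N]\sse\{\pi(S'):S'\in\cS(U),\ S'\sse S\},
\]
and the set on the right is homogeneous for $\cX$.
\end{proof}

\subsection{Labeled structures}\label{subsec.labeled}

Let $\bQ_{\bQ}$ be the rationals with a generic convex equivalence relation. A branch of its coding tree that has entered an equivalence class never leaves it, so (E) fails. The labels of \cite{CDP1} record this kind of information. We take the LSDAP$^+$ case of the theorem to mean the following.

\begin{defn}[The labeled setting]\label{defn.labeled}
Keep (DA), (G1)--(G3) and the tree $\bT$. Each splitting node $s$ of $\bD$ has a \emph{label} $\psi(s)\in\{0,\dots,q-1\}$. For any other $t\in\widehat\bD$, let $\psi(t)$ be the largest label of a splitting node above $t$, or $0$ if there is none. In place of (E), assume:
\begin{enumerate}
\item[(L1)] Labels do not increase along branches, and the longest splitting node below each member of $\bD$ has label $0$.
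\item[(L2)] Above each splitting node $s$, for each $j\le\psi(s)$, there are two incomparable splitting nodes with label $j$.
\item[(L3)] For distinct $a,b\in\bD$ with the same root, $\psi(a\wedge b)$ depends only on $\tp(a,b)$.
\item[(L4)] (E) holds whenever corresponding nodes of $A(j)$ and $A'(j)$, for $j\le k$, have equal labels, and both immediate successors of $d_k^{A'}$ in $\widehat\bD$ have the label of $d_k^{A'}$.
\end{enumerate}
The similarities that define the space $\cD=\bK(\bfD)$ are now required to preserve labels.
\end{defn}

Lemmas \ref{lem.copy} and \ref{lem.split} did not use (E). We need labeled forms of Corollary \ref{cor.code} and of Milliken's theorem.

\begin{lem}\label{lem.Lcode}
In the labeled setting, Corollary \ref{cor.code} holds provided that $\psi(x\wedge y)=\psi(a\wedge b)$ when the two roots agree. Moreover, the node above $y$ can be chosen with label $\psi(y)$.
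\end{lem}

\begin{proof}
We first check that Lemma \ref{lem.pairs} holds when the label of the meet is specified along with the roots.

In part (1), realize $p$ by $a\supseteq x'$ and $b\supseteq y'$ in $\bD$. By (L1) and (G2), there are $a^\circ\supseteq x'$ and $b^\circ\supseteq y'$ in $\bD\setminus\{a,b\}$ with $\psi(a\wedge a^\circ)=\psi(b\wedge b^\circ)=0$. By Lemma \ref{lem.copy} and (L3), we may assume that $a^\circ,b^\circ,a,b$ have increasing lengths. Replace $x',y'$ by the restrictions of $a,b$ to the cut $|b^\circ|+1$, which have label $0$. By (L2) we may also replace $x,y$ by extensions with label $0$. The original argument now uses only an instance of (L4).

In part (2), use (L2) to choose $x$ and $y$ with the same label as their meet, so that (L4) applies. Since $P(x,y)\sse P(x',y')$, Lemma \ref{lem.copy} and (L3) give $\psi(x'\wedge y')=\psi(x\wedge y)$, so the count is unchanged. The corollary follows as before.

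For the last assertion, fix $c$ and $m$, and let $r>|\bD\re m|$. By (L2), at some cut $y$ has distinct extensions $y_1,\dots,y_r$ with label $\psi(y)$. Their pairwise meets also have this label. Extend $x$ to $x'$ at that cut. By the first assertion, there are $c'\supseteq x'$ of the color of $a$ and $b_j\supseteq y_j$, all in $\bD$, with $\pt(b_j,c')=\pt(b,a)$. Apply Lemma \ref{lem.copy} at the cut $|x|$ to copy $(c',b_1,\dots,b_r)$ to $(c,e_1,\dots,e_r)$, with each $e_j$ longer than $m$. Two of the $e_j$ have the same restriction to $m$. By (L3) their meet has label $\psi(y)$, so this restriction is the required node.
\end{proof}

Define $U$ as in Section \ref{sec.standard}. Call a successor of $x$ \emph{even} if it has label $\psi(x)$. By (L2) every node of $U$ has one. Choose the cuts so sparse that, for $i\ge1$, each $x\in U_i$ has two even successors and, if $\psi(x)>0$, a successor with label $\psi(x)-1$. Call $S\in\cS(U)$ \emph{even} if the paths from $U_0$ to its nodes pass to an even successor at every level outside $I(S)$.

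The next lemma is a special case of a theorem of Hubi\v cka, Kone\v cn\'y and Smol\'ik \cite[Theorem 1.10]{HKS}. We derive it directly from Milliken's theorem.

\begin{lem}\label{lem.even}
Theorem \ref{thm.Milliken} holds with $\cS(U)$ replaced by the space of even strong subforests.
\end{lem}

\begin{proof}
Let $V$ be the forest with levels $V_i=U_0\times\dots\times U_i$, ordered by extension. For $I\sse\bN$ define $\phi_I:V\to U$ to be the identity on level $0$, and continue as follows. For $w\in V_i$, put $\phi_I(w^\frown u)=u$ if $u$ is a successor of $\phi_I(w)$ and either $u$ is even or $i\in I$. Otherwise let $\phi_I(w^\frown u)$ be the leftmost even successor of $\phi_I(w)$.

Given $R\in\cS(V)$ with level set $I$, let $R^*$ be the set of $(u_0,\dots,u_l)\in R$ such that $\phi_I(u_0,\dots,u_{i+1})=u_{i+1}$ for all $i<l$ in $I$. By induction on levels, $\phi_I$ maps $R^*$ isomorphically onto an even strong subforest $\theta(R)$ with level set $I$. The map $\theta$ is continuous.

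Let $S'\sse\theta(R)$ be even, with level set $J$, and let $W\sse R^*$ be its preimage. Fact \ref{fact.envelope} gives $R'\sse R$ with level set $J$ and $W\sse R'$. The maps $\phi_I$ and $\phi_J$ agree on all initial segments of members of $W$, because $S'$ uses even successors at the levels in $I\setminus J$. Hence $S'\sse\theta(R')$, and equality holds because the level sets agree. Now apply Theorem \ref{thm.Milliken} to $\theta^{-1}(\cY)$.
\end{proof}

\begin{thm}\label{thm.labeled}
In the labeled setting, all Souslin-measurable subsets of $\bK(\bfD)$ are completely Ramsey.
\end{thm}

\begin{proof}
Enlarge $I(N)$ to include each $i$ for which some node of $N\re m_{i+1}$ is not an even successor. In Definition \ref{defn.standard}, require all successors in (a) and (b) to be even, taking leftmost and rightmost among the even ones. Also allow a third kind of block $i\in I(N)$:
\begin{enumerate}
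\item[(c)] The block has no critical node of $N$. One node $x\in N\re m_i$ passes to its leftmost successor with label $\psi(x)-1$, and the others pass to their leftmost even successors.
\end{enumerate}

\emph{Lemma \ref{lem.pi} holds for even $S$.} Between $\bD(k)$ and $\bD(k+1)$ a label can fall only on a branch leaving a splitting node $d_k^{\bD}$. By (L2), it falls on at most one of the two such branches. In a standard antichain, labels change only in blocks of kind (c). This includes the branch to a coding node, whose label is already $0$ by (L1). So a fall by $r$ in $\bD$ must be copied by exactly $r$ blocks of kind (c), acting on the corresponding branch and preceding the next critical node. Thus $\bD$ again dictates what happens in every block of $I(S)$, which gives uniqueness. Blocks of kinds (a) and (c) can be performed by the choice of cuts, and those of kind (b) by Lemma \ref{lem.Lcode}. Since $S$ is even, the resulting copy has the correct labels.

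\emph{Lemma \ref{lem.onto} holds for even $S$ and $S'$.} Let $N\sse\pi(S)$ and $i\in I(N)$. Then $N$ retains the critical node or the falling branch of $\pi(S)$ in block $i$, so it obeys the same rule there. Hence $N$ is standard. Outside $I(N)$ it uses only even successors. In Fact \ref{fact.envelope}, choose the additional nodes by following even successors through $S$. Then $S'$ is even.

The proof of Theorem \ref{thm.main} now applies, with Lemma \ref{lem.even} in place of Theorem \ref{thm.Milliken}.
\end{proof}

\begin{example}
The LSDAP$^+$ structures named in \cite{D} are the generic linear orders with convex equivalence relations $E_0\sse\dots\sse E_{q-2}$. Order the passing types so that $\prec$ agrees with the linear order. Let $E_{-1}$ be equality, let $E_{q-1}$ be the total relation, and let $\lambda(a,b)$ be the least $j$ with $aE_jb$.

If the passing types of $a$ and $b$ first differ at $v$, then $\lambda(a,b)=\max(\lambda(a,v),\lambda(b,v))$. So $\psi(a\wedge b)=\lambda(a,b)$ is well defined and satisfies (L1) and (L3). The members of $\bD$ above a splitting node with label $j$ form a convex set, meeting an infinite densely ordered family of $E_{j-1}$-classes. This gives (L2). The type of a pair $a\prec b$ is determined by $\psi(a\wedge b)$. This gives the labeled form of Lemma \ref{lem.pairs}, which was the only use of (L4). So the conclusion of Theorem \ref{thm.labeled} holds.

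For these structures every similarity from $\bD$ into itself preserves labels, so the space is the same as the unlabeled one. Indeed, distinct nodes of equal length are disjoint intervals, so (G2) forces (G3) for all $n$. Hence all splitting nodes with lengths between $|a_{n-1}|$ and $|a_n|$ lie below $a_n$, and the branch leaving the path to $a_n$ at such a node keeps its label. Every node of $\bD(k)$ therefore lies above a splitting node with its own label and, if that label is positive, also below one. Labels of splitting nodes are preserved by (L3), so all labels are preserved by (L1).
\end{example}

\subsection{The role of the Extension Property}

The Extension Property ends with the requirement that a partial copy extend to a full copy, and Lemma \ref{lem.pairs} depends on that clause. The ordered Rado graph is listed as an SDAP$^+$ structure in \cite{CDP2,D}. However, it violates Lemma \ref{lem.pairs}(1), since two distinct $1$-types may lie in the same interval or in different intervals. The following shows that no proof of the theorem can include it.

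\begin{prop}\label{prop.ordered}
If $\bD$ is a good diagonal coding antichain for the ordered Rado graph, then some clopen subset of $\cD$ is not Ramsey.
\end{prop}

\begin{proof}
A node at a cut is given by an interval determined by the shorter members of $\bD$, together with a pattern of adjacency to them. At a later cut it extends into any subinterval, with any adjacency to the new members.

Fix a cut $|a_n|+1$ and let $a=a_{n+1}$. By \cite[Definition 4.1(1)]{D}, the critical node preceding $a$ is a splitting node $s\subset a$. Choose $b<a<b'$ in $\bD$, longer than $a$ and in the same interval as $a$ at this cut. For $N\in\cD$ let $h_N$ be the similarity from $\bD$ to $N$. Let $\cX$ be the clopen set of those $N$ for which some vertex of $\bK$ shorter than $h_N(s)$ lies between $h_N(b)$ and $h_N(b')$.

Build $N_0\in\cD$ by keeping $\bD$ up to the fixed cut and copying the remaining steps one at a time, each between two cuts. Keep two nodes in a common interval whenever their originals are not separated by a coding node already copied. Splitting steps can be performed using adjacency. At a coding step, take any $c\in\bD$ above the relevant node. The nodes sharing its interval can be sent to either side of $c$, and the others are already on the correct side.

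Build $N_1$ in the same way, with one change. Just before copying $s$, move the nodes of the interval corresponding to that of $a$ into two subintervals $I_0<I_1$. A node goes to $I_0$ or $I_1$ according as the members of $\bD\setminus\{a\}$ above its original are less or greater than $a$. The steps for $s$ and $a$ can still be performed, and after them the rule on intervals holds again.

Let $M\in\cD$. A member of $\bD$ shorter than $h_{N_1}(s)$ separates $I_0$ from $I_1$, so $h_M[N_1]\in\cX$. On the other hand, $h_{N_0}(b)$ and $h_{N_0}(b')$ share an interval at a cut beyond $h_{N_0}(s)$. So there are $e>e'$ in $\bD$ that agree with them, respectively, up to that cut. A vertex $v$ witnessing $h_M[N_0]\in\cX$ would satisfy $h_M(e)<v<h_M(e')$, which is impossible. Hence $[\emptyset,M]$ is not homogeneous for $\cX$.
\end{proof}

\end{document}
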